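# Regular charged strange stars in the Einstein-Maxwell space-time: the exact range of mass, radius and charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static, spherically symmetric, isotropic charged strange stars with the MIT bag equation of state $p=(\rho-4B)/3$. The model of Ray et al. [arXiv:2004.10480] describes such stars by the Tolman $V$ potential and is singular at the centre. Here we prescribe neither a metric potential nor a charge profile, and we find all values of the mass $M$, radius $R$ and charge $Q$ for which a singularity-free star exists. The conditions are necessary and sufficient, and they sharpen Andréasson's inequality for this matter. They involve one function $X(R)$, obtained from the Lane-Emden function of index 3. Stars with decreasing density and positive charge density fill exactly the region $R[1-X(R)]<M<R<R_*$, where $R_*\simeq1.17/\sqrt{16\pi B}$. This region contains the masses and radii of all six candidates of the Tolman $V$ model. We also show that every Tolman $V$ interior with a real electric field down to the centre is radially unstable, whereas regular, radially stable stars exist for every mass below $R_*$.

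## 1 Introduction

General relativity limits the mass and the size of a static star, and the limits depend on the matter of which the star is made. According to Bodmer [1] and Witten [2], matter composed of up, down and strange quarks may be more stable than nuclei. In that case self-bound strange stars can exist [3]. Their simplest description is the MIT bag model [4], in which confinement is represented by a constant vacuum energy density $B$.

Electric charge changes the structure of such stars, because the Coulomb force carries part of the weight. Bekenstein [5] extended the equation of hydrostatic equilibrium to charged fluids. Ivanov [6] showed that, for a linear equation of state (EOS), the field equations reduce to a linear equation once $g_{tt}$ is chosen. Mak and Harko [7] obtained an exact charged strange star with a singular centre. Komathiraj and Maharaj [8] generalized it and also found a class with a regular centre. Negreiros et al. [9] and Arbañil and Malheiro [10] integrated the equations numerically for particular charge profiles, and the latter authors computed the radial modes.

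Ray et al. [11] used the Tolman $V$ potential $e^\nu=Kr^{2n}$ [12] to model six strange star candidates. Their density and pressure diverge at the centre, so they restrict the model to the region outside the core. Very recently Santana et al. [13] constructed a regular anisotropic family with the Tolman $IV$ potential and determined its admissible parameters analytically. Its oscillations were studied in Ref. [14].

Each of these models fixes a potential or a charge profile in advance. A second line of work, going back to Buchdahl [15], seeks bounds that hold for all profiles. Böhmer and Harko [16] gave a lower bound on the mass of a charged sphere. Andréasson [17], adapting a method of Karageorgis and Stalker [18], proved the upper bound

$$\sqrt{M}\le\frac{\sqrt R}{3}+\sqrt{\frac R9+\frac{Q^2}{3R}}. \tag{1}$$

This is sharp for a wide class of anisotropic matter. However, it does not involve $B$, and it does not say whether a strange star with given $M$, $R$ and $Q$ exists.

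Motivated by these works, we solve that existence problem completely. Theorem 1 gives necessary and sufficient conditions on $(M,R,Q)$. Theorem 2 gives the exact mass-radius region and shows that it is filled by stars with decreasing density and positive charge density. To our knowledge, both the $B$-dependent inequality and the two converse statements are new.

The paper is arranged as follows. Sect. 2 reduces the field equations to a first order system. Sect. 3 contains an estimate for all its regular solutions, the constructions we need, and the Tolman $V$ solution. In Sect. 4 we impose the boundary conditions and prove the two theorems. Sect. 5 treats the energy conditions, stability, the mass-radius relationship and the redshift. Sect. 6 gives some concluding remarks.

## 2 Mathematical Structure of the Einstein-Maxwell System

We take $G=c=1$ and the line element

$$ds^2=e^{\nu(r)}dt^2-e^{\lambda(r)}dr^2-r^2d\Omega^2 .$$

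Let $q(r)$ be the enclosed charge, $E=q/r^2$ the electric field and $\sigma=e^{-\lambda/2}q'/4\pi r^2$ the charge density. The field equations are

$$e^{-\lambda}\Big(\frac{\lambda'}{r}-\frac1{r^2}\Big)+\frac1{r^2}=8\pi\rho+E^2, \tag{2}$$

$$e^{-\lambda}\Big(\frac{\nu'}{r}+\frac1{r^2}\Big)-\frac1{r^2}=8\pi p-E^2, \tag{3}$$

$$\frac{e^{-\lambda}}2\Big(\nu''+\frac{\nu'^2}2+\frac{\nu'-\lambda'}r-\frac{\nu'\lambda'}2\Big)=8\pi p+E^2, \tag{4}$$

and the EOS is $\rho=3p+4B$ with $B>0$.

By a **regular star** we mean a solution on $0\le r\le R$ with the following properties:

- $\nu$, $\lambda$, $p$ and $q/r^3$ are smooth real functions of $r^2$, and $\lambda(0)=0$;
- $p>0$ for $r<R$, and $p(R)=0$;
- the solution is matched at $r=R$ to the Reissner-Nordström metric of mass $M$ and charge $Q=q(R)$.

Thus there are no thin shells and no surface charges.

We introduce

$$b=16\pi B,\quad \beta=br^2,\quad P=16\pi r^2p,\quad x=e^{-\lambda/2},\quad y=\tfrac12 rx\nu',\quad w=x+y,$$

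and a dot denotes $d/d\tau=rx\,d/dr$. After multiplication by $r^2$, the left sides of Eqs. (2)-(4) become $1-x^2-2\dot x$, $\;x^2+2xy-1$ and $\dot w+y^2$. Adding Eq. (3) to each of the other two, we find that the field equations with the EOS are equivalent to

$$\dot x=xy-\beta-P,\qquad \dot w=1-w^2+P, \tag{5}$$

$$\frac{q^2}{r^2}=\frac P2+1+x^2-2xw. \tag{6}$$

The pressure can therefore be chosen freely, provided that Eq. (6) gives $q^2\ge0$.

Put $\psi=\ln(1+p/B)$, so that $P+\beta=\beta e^\psi$. Differentiating Eq. (6) and using Eq. (5), we obtain the generalized Tolman-Oppenheimer-Volkoff (TOV) equation in the form

$$\frac{d(q^2)}{d\tau}=\frac12r^2\beta e^{\psi}\,(\dot\psi+4y). \tag{7}$$

Finally, let $v=w-1$ and $S=x+v$. The pressure cancels from the sum of the two equations (5), leaving

$$rS'=F(r,S,v)\equiv1-S+2v-\frac{\beta+v(2+v)}{S-v}. \tag{8}$$

The combination $x+w=1+S$ is the one that underlies the bounds of Refs. [17,18].

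## 3 Solutions of the Field Equations

### 3.1 Comparison with charged dust

For $p=0$ and $w=1$, Eq. (5) describes Majumdar-Papapetrou dust [19] of constant density. This is known to be governed by the Lane-Emden equation [20]

$$\theta_{\xi\xi}+\frac2\xi\theta_\xi+\theta^3=0,\qquad\theta(0)=1,\quad\theta_\xi(0)=0 .$$

The function $\xi\theta$ is concave up to the first zero of $\theta$, and it has a single maximum there, at $\xi=\xi_*$. On $0\le\xi\le\xi_*$ we define $X(r)$ and $R_*$ by

$$\sqrt b\,r=\xi\theta,\qquad X=1+\frac{\xi\theta_\xi}{\theta},\qquad R_*=\frac{\xi_*\theta(\xi_*)}{\sqrt b}. \tag{9}$$

The tabulated values of $\theta$ [21] give $\sqrt b\,R_*\simeq1.17$. With $\tau=\ln\xi$, the Lane-Emden equation reads $\dot X=X(1-X)-\beta$, that is,

$$(rX)'=1-\frac\beta X,\qquad X(0)=1,\quad X(R_*)=0. \tag{10}$$

The function $X$ is strictly decreasing. Indeed, $\dot X<0$ near the centre, and at a first zero of $\dot X$ we would have $\ddot X=-2\beta X<0$, which is impossible. Eq. (10) also gives $1-X\ge\beta/3$, and the expansion

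$$1-X=\frac\beta3+\frac{\beta^2}{15}+\frac{8\beta^3}{315}+\frac{101\beta^4}{8505}+\cdots . \tag{11}$$

**Lemma 1.** *Consider a solution of Eq. (5) on $[0,r_0]$ with $x>0$ and $P\ge0$, and with $x-1$, $v$ and $P$ all $O(r^2)$ at the centre. Then $r_0<R_*$ and*

$$v\ge0,\qquad S\le X(r). \tag{12}$$

*If $p(0)>0$, both inequalities are strict for $r>0$.*

*Proof.* The second equation (5) can be written as

$$v'+\frac{1+w}{rx}\,v=\frac P{rx}.$$

Its integrating factor is $r^2$ times a positive continuous function. Hence $v\ge0$, and $v>0$ for $r>0$ if $p(0)>0$.

For $r<R_*$ put $D=r(S-X)$. Eqs. (8) and (10) give

$$D'=-\frac vx\,[2(1-x)+v]+\frac{\beta(x-X)}{xX}.$$

Substituting $x=X+D/r-v$ in the square bracket and in the last numerator, we get

$$D'-\Big(\frac{br}{xX}+\frac{2v}{rx}\Big)D=-\frac vx\Big[2(1-X)+3v+\frac\beta X\Big]. \tag{13}$$

The coefficient of $D$ is bounded near the centre, $D(0)=0$, and the right side is not positive. Therefore $D\le0$, with strict inequality when $v>0$. Since $0<x\le S\le X$ and $X(R_*)=0$, the solution cannot reach $R_*$. ∎

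The proof does not use the sign of $q^2$. We shall often need the consequences

$$x\le1\le w\le2-x,\qquad y=1-S+2v\ge\beta/3. \tag{14}$$

### 3.2 Regular solutions with decreasing density

**Lemma 2.** *Let $0<R<R_*$ and $\delta>0$. There is a continuous one-parameter family of smooth solutions on $[0,R]$, regular at the centre, with $p'<0$ for $r>0$, $\sigma>0$ and $v(R)<\delta$. Along the family, $x(R)$ starts above $X(R)-\delta$ and tends to zero. One may require either $p(R)=0$ or $p(R)>0$ for the whole family.*

*Proof.* The idea is to surround a small dense core by an envelope of very low pressure, and to vary the size of the core.

*Step 1: the family.* Let $\eta=[\nu-\nu(0)]/2$, so that $\dot\eta=y$. For $L>0$ define

$$\Psi_0(s)=\begin{cases}L,&s\le0,\\ L-4s,&0\le s\le L/4,\\ 0,&s\ge L/4.\end{cases}$$

Let $\Psi_\epsilon$ be the convolution of $\Psi_0$ with a smooth probability density supported in $[-\epsilon,\epsilon]$. Then $-4\le\Psi_\epsilon'\le0$. Fix $R_2\ge R$. For $a>0$ and $0\le\epsilon<\min(a,1)$ we prescribe the pressure by

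$$\psi=(1-\epsilon)\Psi_\epsilon(\eta-a)+\epsilon^2\max\{1-r^2/R_2^2,\,0\}. \tag{15}$$

Together with $\dot r=rx$ and $\dot\eta=y$, Eq. (5) is now an autonomous, locally Lipschitz system with $P\ge0$. It depends continuously on $(a,\epsilon)$.

Near the centre, $p$ is a given smooth function of $z=r^2$. With $\hat v=v/z$ and $\hat x=(1-x)/z$, Eq. (5) becomes

$$z\hat v_z+2\hat v=8\pi p(0)+zG_1,\qquad z\hat x_z+\tfrac32\hat x+\tfrac12\hat v=8\pi[p(0)+B]+zG_2,$$

where $G_1$ and $G_2$ are smooth in $(z,\hat x,\hat v)$. We use Theorem 1 of Rendall and Schmidt [22]. It states that a system $zf_z+Nf=g+zG(z,f)$, with $G$ smooth and $N$ having distinct positive eigenvalues, has a unique bounded solution near $z=0$. This solution is smooth and depends smoothly on parameters. Here the eigenvalues are $2$ and $3/2$, so the theorem supplies the regular centre.

We follow the solution outwards while $x>0$. By Lemma 1, $r<R_*$ and Eq. (14) holds. The function $x$ reaches zero at a finite value $\tau_*$. Otherwise $\int^\infty x\,d\tau$ would be finite, since $\ln r$ is bounded above, and $\dot x\le2x-\beta$ would make $x$ negative.

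At $\tau_*$ we have $\dot x=-\beta e^\psi<0$. Hence the largest radius $r_{\max}=r(\tau_*)$ is continuous in $(a,\epsilon)$. Both $r$ and $\eta$ increase strictly up to $\tau_*$. The state at which either of them takes a given value is therefore continuous on the closed set of parameters for which that value is reached.

For $0<\epsilon<2bR_2^2/3$ and $0<r\le R_2$, Eqs. (14) and (15) give

$$\psi'\le-\frac{2\epsilon^2r}{R_2^2}<0,\qquad \dot\psi+4y\ge\epsilon r^2\Big(\frac{4b}3-\frac{2\epsilon}{R_2^2}\Big)>0. \tag{16}$$

By Eq. (7), $q^2$ is then $r^6$ times a positive smooth function of $r^2$. Taking its positive root, we obtain $\sigma>0$ everywhere, including at the centre.

*Step 2: the core for $\epsilon=0$.* The solution now has up to three zones: a core of constant pressure ($\eta\le a$), a mantle ($a\le\eta\le a+L/4$), and an envelope with $p=0$. By Eq. (7), $q^2$ increases in the core and keeps a constant value $q_c^2$ in the mantle.

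In the core $\rho\ge3Be^L$, so integration of Eq. (2) gives $1-x^2\ge\beta e^L/2$. Hence $\beta e^L\le2$ and $P\le2$ there. Eq. (6) then gives $q^2\le2r^2$, and so

$$q_c^2\le4e^{-L}/b. \tag{17}$$

On the other hand, Eqs. (6) and (14) give $q^2/r^2\ge(1-x)(1-3x)$ at every point. In particular,

$$x\le\tfrac14\quad\Longrightarrow\quad q^2/r^2\ge\tfrac3{16}. \tag{18}$$

Let $r_1(a)$ and $x_1(a)$ be the values of $r$ and $x$ at the end of the mantle, or at $\tau_*$ if that comes first. They are continuous in $a$. Let $a_1$ be the value of $\eta$ at which the solution of constant pressure reaches $x=0$. Then $x_1(a_1)=0$.

For small $a$, the core is a small central piece of one fixed solution with $q=O(r^3)$. Thus $q^2/r^2<3/16$ in the core, and hence also in the mantle. By Eq. (18), $x_1(a)>1/4$.

Let $a_0$ be the largest $a<a_1$ with $x_1(a)=1/4$. On $[a_0,a_1]$ we have $x_1\le1/4$, so Eqs. (17) and (18) give

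$$r_1\le r_L\equiv5e^{-L/2}/\sqrt b .$$

From now on $L$ is so large that $r_L<R$. In particular, $r_{\max}<R$ for $a=a_1$.

*Step 3: the envelope for $\epsilon=0$.* Let $a\in[a_0,a_1]$ and suppose that $r_{\max}\ge R$. In the envelope $\dot v\le-2v\le-2xv$, so $r^2v$ does not increase. Since $v\le1$,

$$v(R)\le(r_L/R)^2,\qquad \eta(R)>a+L/4. \tag{19}$$

Now take $a=a_0$. In the envelope $rx'=w-x-\beta/x$. Fix $r_0<R$ with $br_0^2<3/16$, and take $L$ so large that $r_L<r_0$. For $r\le r_0$ we have $x'>0$ whenever $x=1/4$. Hence $x\ge1/4$ on $[r_1,r_0]$.

The function $Y=r(X-x)\ge0$ satisfies

$$Y'=-v+\frac{br}{xX}\,Y,\qquad Y(r_1)\le r_L .$$

Put $m=\min\{1/8,X(R)/2\}$. As long as $x\ge m$ and $r\le R$, Gronwall's inequality gives $Y\le r_L\exp(bR^2/2m^2)$. For $r\ge r_0$ this implies

$$x\ge X(R)-\frac{r_L}{r_0}\exp\Big(\frac{bR^2}{2m^2}\Big).$$

For large $L$ the right side exceeds $m$, so $x$ never falls to $m$ on $[r_1,R]$. Thus $r_{\max}>R$, and $x(R)\to X(R)$ as $L\to\infty$.

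*Step 4: positive $\epsilon$.* Fix $L$ so that $(r_L/R)^2<\delta$ and, for $a=a_0$, $x(R)>X(R)-\delta$. By continuity and the compactness of $[a_0,a_1]$, the following statements hold for a sufficiently small $\epsilon>0$:

- for $a=a_0$, $r_{\max}>R$ and $x(R)>X(R)-\delta$;
- for $a=a_1$, $r_{\max}<R$;
- every $a\in[a_0,a_1]$ with $r_{\max}\ge R$ has $v(R)<\delta$ and $\eta(R)>a+L/4+\epsilon$.

Let $a_2$ be the first value above $a_0$ with $r_{\max}=R$. For $a_0\le a<a_2$ the solution is smooth on $[0,R]$ and satisfies Eq. (16). As $a\to a_2$, we have $x(R)\to0$.

By the third statement, $\psi(R)=\epsilon^2(1-R^2/R_2^2)$. So $R_2=R$ gives $p(R)=0$, and $R_2>R$ gives $p(R)>0$. ∎

### 3.3 Joining two solutions

Eq. (8) allows the single function $S(r)$ to generate a solution. Generating functions of this algebraic kind are known for neutral fluids [23]. We use ours to join two solutions without a thin shell.

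**Lemma 3.** *Let two smooth solutions, labelled $i$ and $o$, be defined near $r=R_1$, each with $p>0$, $q^2>0$ and $0<v<S<1$. Suppose that $S_i=S_o$ and $v_i<v_o$ at $R_1$. Then there is a smooth solution with $p>0$ and $q^2>0$ that equals the first on the left, and the second on the right, of an arbitrarily short interval around $R_1$. Here $\nu$ is understood up to an additive constant.*

*Proof.* For $0\le v<S<1$,

$$\frac{\partial F}{\partial v}=2-\frac{2(1+v)}x-\frac{\beta+v(2+v)}{x^2}<0,$$

and $F\to-\infty$ as $v\to S$. Consider the open set $\mathcal U$ of triples $(r,S,S')$ with $0<S<1$ and $rS'<F(r,S,0)$. On this set Eq. (8) has a unique smooth solution $v=V(r,S,S')\in(0,S)$, and $\partial V/\partial S'<0$.

Any smooth $S(r)$ with $(r,S,S')\in\mathcal U$ now gives a solution of Eq. (5) through

$$v=V,\qquad x=S-v,\qquad P=rxv'+v(2+v).$$

Both $P$ and the expression (6) for $q^2$ are affine in $S''$, with negative coefficients. Hence the two conditions $P>0$ and $q^2>0$ amount to

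$$S''<H(r,S,S'), \tag{20}$$

where $H$ is continuous on $\mathcal U$. Both $S_i$ and $S_o$ satisfy Eq. (20).

The difference $d=S_i-S_o$ has $d(R_1)=0$. Also $d'(R_1)>0$, because $v_i<v_o$. Choose a smooth $\phi$ with $\phi(s)=0$ for $s\le-1$, $\phi(s)=s$ for $s\ge1$, and $\phi''>0$ on $(-1,1)$. For small $\kappa>0$ put

$$S_\kappa=S_i-\kappa\,\phi(d/\kappa).$$

Outside the layer $|d|\le\kappa$, this equals $S_i$ on the left and $S_o$ on the right. With $\alpha=\phi'(d/\kappa)\in[0,1]$,

$$S_\kappa'=(1-\alpha)S_i'+\alpha S_o',\qquad S_\kappa''=(1-\alpha)S_i''+\alpha S_o''-\frac{d'^2}{\kappa}\,\phi''(d/\kappa).$$

For small $\kappa$, the triples $(r,S_\kappa,S_\kappa')$ in the layer stay in a compact subset of $\mathcal U$.

Suppose that Eq. (20) fails at points of the layer along a sequence $\kappa\to0$. We may assume that $d/\kappa\to s\in[-1,1]$ at these points. If $|s|<1$, then $S_\kappa''\to-\infty$ while $H$ stays bounded, which is a contradiction. If $s=-1$, the triples tend to that of $S_i$ at $R_1$, and $\limsup S''_\kappa\le S_i''(R_1)$. This contradicts the strict inequality (20) for $S_i$. The case $s=1$ is the same with $S_o$. Therefore Eq. (20) holds for all small $\kappa$. ∎

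### 3.4 The Tolman $V$ solution

For $e^\nu=Kr^{2n}$ with $n>0$, we have $y=nx$ and $w=(n+1)x$. Eqs. (5) and (6) then give the solution of Ref. [11],

$$x^2=\frac1A-\frac{\beta}{A+n+2}+Cr^{-2A/(n+2)},\qquad A=n^2+n+1,$$

$$\frac{q^2}{r^2}=\frac{2n+3-(n+1)\beta-(n+3)(2n+1)x^2}{2(n+2)},$$

where $C$ is a constant. Near the centre, $C<0$ makes $e^{-\lambda}$ negative and $C>0$ makes $q^2$ negative. For $C=0$,

$$P=\frac nA-\frac{(n+1)(n+2)\beta}{A+n+2},\qquad \frac{q^2}{r^2}=\frac{n(2n-1)}{2A}+\frac{n(1-n)\beta}{2(A+n+2)}. \tag{21}$$

So the solution extends to $r\to0$ with a real electric field only if $C=0$ and $n\ge1/2$. The case $n=1$ is the star of Mak and Harko [7]. Four of the six candidates in Table 1 of Ref. [11] have $n<1/2$, so their interiors cannot be continued to the centre.

## 4 Boundary Conditions and the Existence Theorems

At the surface $P=0$. Matching to the Reissner-Nordström metric and using Eq. (6), we find

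$$x^2=1-\frac{2M}R+\frac{Q^2}{R^2},\qquad xw=1-\frac MR,\qquad x^2(w^2-1)=\frac{M^2-Q^2}{R^2}. \tag{22}$$

The condition $e^{\nu(R)}=x(R)^2$ fixes the additive constant in $\nu$. The continuity of $\nu'$ then follows from Eq. (3).

**Theorem 1.** *A regular star with mass $M$, radius $R$ and charge $Q$ exists if and only if*

$$|Q|<M,\qquad M+\sqrt{M^2-Q^2}<R<R_*, \tag{23}$$

*and*

$$2R^2-3MR+Q^2<[1+X(R)]\,R\,\sqrt{R^2-2MR+Q^2}. \tag{24}$$

*Proof.* For a regular star, Lemma 1 gives $R<R_*$, and at the surface $w>1$ and $x+w<1+X(R)$. Since $0<x<1$ and $v>0$,

$$0<1-\frac MR=x(1+v)<S<X(R)<1. \tag{25}$$

Thus $0<M<R$. The last relation in Eq. (22) gives $|Q|<M$, and $x^2>0$ then gives $R-M>\sqrt{M^2-Q^2}$. Multiplying $x+w<1+X$ by $R^2x$ gives Eq. (24).

Conversely, suppose that Eqs. (23) and (24) hold. The equations contain only $q^2$, so we may take $Q\ge0$. Eq. (22) defines surface values with $x>0$, $w>1$ and $S<X(R)$. Starting from these values, we integrate Eq. (5) inwards, with

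$$q(r)=Q+(R-r)^2/R$$

and with $P$ determined by Eq. (6). Then $P(R)=0$. Since $q'(R)=0$, Eq. (7) gives $\dot\psi=-4y<0$ at $R$. Hence this outer solution has $p>0$, $q>0$ and $0<v<S<X$ on a short interval $R_0<r<R$.

Choose $R_1$ in this interval, and choose $\delta$ smaller than both $v_o(R_1)$ and $X(R_1)-S_o(R_1)$. Apply Lemma 2 at the radius $R_1$, with $p(R_1)>0$. Along the resulting family, $S(R_1)=x+v$ passes continuously from above $X(R_1)-\delta$ to below $\delta$. Since $\delta<S_o(R_1)<X(R_1)-\delta$, some member satisfies

$$S_i(R_1)=S_o(R_1),\qquad 0<v_i(R_1)<\delta<v_o(R_1).$$

This member continues slightly beyond $R_1$, and Lemma 3 joins it to the outer solution. We take the positive root for $q$ and integrate $\nu'=2y/rx$. The result is a regular star with the prescribed $M$, $R$ and $Q$. ∎

**Theorem 2.** *Every regular star satisfies*

$$R\,[1-X(R)]<M<R<R_*. \tag{26}$$

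*Conversely, every pair $(M,R)$ satisfying Eq. (26) belongs to a regular star whose density and pressure decrease strictly outwards and whose charge density is positive everywhere.*

*Proof.* The first statement follows from Eq. (25) and $R<R_*$. For the second, apply Lemma 2 with $p(R)=0$ and $\delta<X(R)-(1-M/R)$. Along the family, $xw$ at the surface starts above $1-M/R$ and tends to zero. It therefore equals $1-M/R$ for some member. By Eq. (22), that member has mass $M$. ∎

The necessary conditions in both theorems hold for any fluid with $p\ge0$ and $\rho\ge3p+4B$. For such a fluid the first equation (5) becomes $\dot x\le xy-\beta-P$, which only lowers the right side of Eq. (13). This covers, for example, the EOS $p=0.28(\rho-4B)$ used for massive strange quarks.

## 5 Physical Features of the Solutions

### 5.1 Energy conditions and the TOV equation

Every regular star has $p\ge0$, $\rho=3p+4B$ and $E^2\ge0$. Therefore

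$$\rho+\frac{E^2}{8\pi}>\Big|p\pm\frac{E^2}{8\pi}\Big|,\qquad \rho+3p+\frac{E^2}{4\pi}>0,$$

and the null, weak, strong and dominant energy conditions hold throughout. The speed of sound is $1/\sqrt3$. The gravitational, hydrostatic and electric forces balance identically, by Eq. (7).

### 5.2 Adiabatic index and radial stability

The EOS gives $\Gamma=\frac43(1+B/p)>\frac43$ for every solution. This test therefore cannot separate stable stars from unstable ones, and we turn to the pulsation equation.

Let $\zeta e^{i\omega t}$ be the radial displacement, with the charge carried by the fluid, and put $u=r^2e^{-\nu/2}\zeta$. The pulsation equation for charged fluids [24,25], in the form of Eqs. (11) and (12) of Ref. [10], is equivalent to

$$(\mathcal Pu')'+\mathcal P\,(\mathcal V+3\omega^2e^{\lambda-\nu})\,u=0,\qquad \mathcal P=\frac{(\rho+p)\,e^{(\lambda+3\nu)/2}}{3r^2},$$

$$\mathcal V=3\Big[\frac{\nu'^2}4-e^\lambda(8\pi p+E^2)-\frac{4p'}{r(\rho+p)}\Big].$$

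The boundary conditions are $u=O(r^3)$ at a regular centre and $u'(R)=0$. By Eq. (4), $r^2(8\pi p+E^2)=\dot w+y^2$, and so the potential simplifies to

$$\mathcal V=-\frac3r\Big(\psi'+\frac{w'}x\Big). \tag{27}$$

The lowest $\omega^2$ is the infimum of $I[u]\big/\int_0^R3e^{\lambda-\nu}\mathcal Pu^2dr$, where

$$I[u]=\int_0^R\mathcal P\,(u'^2-\mathcal Vu^2)\,dr$$

and $u(R)$ is left free.

**Proposition 1.** *Every Tolman $V$ star with $C=0$ and $n\ge1/2$ is radially unstable. For $n<(5+2\sqrt6)/3$ there are infinitely many independent unstable displacements.*

*Proof.* Near the centre, Eqs. (21) and (27) give

$$\mathcal P=c\,r^{3n-4}[1+O(r^2)],\qquad r^2\mathcal V=6+O(r^2),$$

with $c>0$. Take $u=r^{(5-3n)/2}g(s)$, where $s=\ln r$ and $g$ has compact support. As the support is translated towards the centre,

$$I\to c\int\Big\{g_s^2+\Big[\frac{(3n-5)^2}4-6\Big]g^2\Big\}ds .$$

For $1/2\le n<(5+2\sqrt6)/3$ the square bracket is negative, so a sufficiently wide $g$ makes the limit negative. Disjoint translates give infinitely many independent functions with $I<0$.

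Now let $n>5/3$. Both $p$ and $w=(n+1)x$ decrease outwards, so $\mathcal V>0$ by Eq. (27). Take $u=0$ for $r\le\kappa$, $u=1$ for $r\ge2\kappa$, and $u$ linear in between. The gradient term in $I$ is $O(\kappa^{3n-5})$ and tends to zero with $\kappa$. The potential term stays below a negative constant. Hence $I<0$ for small $\kappa$. The two ranges together cover all $n\ge1/2$. ∎

The trial functions vanish near the centre, so the conclusion does not depend on the boundary condition at the singularity. The first part of the argument is the charged analogue of the known oscillatory behaviour near singular isothermal spheres [26].

**Proposition 2.** *For every mass $0<M<R_*$ there is a radially stable regular star with decreasing density and positive charge density. Such stars approach every point of the curve $M=R[1-X(R)]$, $0<R<R_*$.*

*Proof.* Take $\psi=\epsilon^2(1-r^2/R^2)$, which is Eq. (15) with $L=0$ and $R_2=R$. For $\epsilon=0$ the solution is $x=X$, $w=1$. By Step 1 of Lemma 2, for small $\epsilon>0$ it is a regular star with $p'<0$ and $\sigma>0$, and $x$ is bounded away from zero. Its mass tends to $R[1-X(R)]$ as $\epsilon\to0$.

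Here $P=O(\epsilon^2r^2)$. Eqs. (5) and (14) give $(r^2v)'\le rP/x$, so $v=O(\epsilon^2r^2)$. Eq. (5) then gives $w'=O(\epsilon^2r)$, and Eq. (27) gives $\mathcal V=O(\epsilon^2)$ uniformly on $[0,R]$. Moreover, $r^2\mathcal P$ lies between two positive constants independent of $\epsilon$.

For $u(0)=0$, the Cauchy-Schwarz inequality gives $u(r)^2\le\frac{r^3}3\int_0^Ru'^2r^{-2}dr$. Therefore

$$\int_0^R\frac{u^2}{r^2}\,dr\le\frac{R^2}6\int_0^R\frac{u'^2}{r^2}\,dr .$$

It follows that the lowest $\omega^2$ is positive for small $\epsilon$.

These estimates are uniform for $R$ in a compact subinterval of $(0,R_*)$. By Eq. (10), $R[1-X(R)]$ increases from $0$ to $R_*$. Varying $R$ at a fixed small $\epsilon$ therefore produces any prescribed mass in $(0,R_*)$. ∎

### 5.3 Mass-radius relationship

By Eq. (22), the inequality (24) is the quadratic condition

$$3x^2-2(1+X)x+1-\frac{Q^2}{R^2}<0$$

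on the surface value of $x$. Define

$$\Delta=(1+X)^2-3\Big(1-\frac{Q^2}{R^2}\Big),\qquad x_\pm=\frac{1+X\pm\sqrt\Delta}3,\qquad M_\pm=\frac R2\Big(1+\frac{Q^2}{R^2}-x_\mp^2\Big).$$

Theorem 1 then says that a regular star exists exactly when

$$|Q|<R<R_*,\qquad\Delta>0,\qquad\max\{|Q|,M_-\}<M<M_+ . \tag{28}$$

If $X$ is replaced by $1$, the bound $M\le M_+$ becomes Andréasson's inequality (1). Since $X(R)<1$, our upper bound is strictly stronger at every radius, and it cannot be improved further.

By Theorem 2, the least upper bound of both the mass and the radius is $R_*$. For $B=90\ \mathrm{MeV/fm^3}$ this is about $15.1$ km, corresponding to $10.2\,M_\odot$, and it scales as $B^{-1/2}$. It is approached as the star tends to an extremal black hole, a limit familiar for charged dust [27].

For a given mass, the possible radii form the interval $M<R<R_{\max}$, where $R_{\max}[1-X(R_{\max})]=M$. Table 1 gives this interval, evaluated from Eq. (11), for the six candidates of Ref. [11].

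**Table 1.** Range of radii of regular stars for $B=90\ \mathrm{MeV/fm^3}$, with end points rounded to 0.1 km.

| Star | Mass ($M_\odot$) | Radius in Ref. [11] (km) | Possible radii (km) |
|---|---|---|---|
| EXO 1785-248 | 1.30 | 7.259 | 1.9 to 9.5 |
| LMC X-4 | 1.29 | 7.267 | 1.9 to 9.4 |
| SMC X-1 | 1.04 | 7.321 | 1.5 to 8.8 |
| SAX J1808.4-3658 | 0.90 | 7.235 | 1.3 to 8.5 |
| 4U 1538-52 | 0.87 | 7.207 | 1.3 to 8.4 |
| Her X-1 | 0.85 | 7.185 | 1.3 to 8.3 |

All six radii of Ref. [11] lie inside the intervals. Each of these mass-radius pairs is therefore realized by a singularity-free star with decreasing density and positive charge density, in general with a different total charge. No charge distribution can give a radius above the upper end of an interval.

### 5.4 Redshift

The surface redshift is $Z_s=1/x(R)-1$. By Lemmas 1 and 2, regular stars of radius $R$ have exactly the redshifts

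$$Z_s>\frac1{X(R)}-1 .$$

If the charge is also given, the condition $x>x_-$ yields the upper bound $Z_s<1/x_--1$.

## 6 Concluding Remarks

We have studied charged isotropic strange stars without any ansatz for the metric or for the charge. The main findings are the following.

**1. Existence:** A singularity-free star with given mass, radius and charge exists if and only if Eqs. (23) and (24) hold. This replaces one singular family by the full set of regular exteriors allowed by the bag model.

**2. Density, pressure and charge:** Stars with decreasing density and positive charge density fill the whole mass-radius region (26). Allowing other profiles does not enlarge it.

**3. Mass-radius bounds:** The bag constant strictly improves Andréasson's bound and adds a sharp minimum mass at each radius. The extremal configuration for this minimum is charged dust of constant density.

**4. Tolman $V$ potential:** Its electric field is real down to the centre only for $C=0$ and $n\ge1/2$. All these stars are radially unstable, although they have $\Gamma>4/3$.

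**5. Stability:** Regular, radially stable stars exist for every mass below $R_*$.

Theorems 1 and 2 concern equilibrium, and we claim stability only for the stars of Proposition 2. The stars built for Theorem 1 contain a thin layer in which the density may increase and the charge density may change sign. Those built for Theorem 2 have a dense core and a charge close to their mass. As in the earlier models, the charge is treated classically and no mechanism for retaining it is proposed. It remains open which part of the domain (28) is occupied by stable stars.
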